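\documentclass[12pt,notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof that Dunwoody's group has\\ no universal acylindrical action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An acylindrical action of a group on a hyperbolic space is universal if it makes every generalized loxodromic element loxodromic. Answering a question of Osin, Abbott proved that Dunwoody's finitely generated inaccessible group has no such action. We give a short proof from the definitions. The elements that obstruct a universal action are products of two of the central involutions used to define the group, and checking this takes no computation.
\end{abstract}

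\section{Introduction}

Let a group $G$ act by isometries on a metric space $X$. Following Bowditch \cite{B}, call the action \emph{acylindrical} if to each $\epsilon>0$ there correspond numbers $M$ and $N$ such that, whenever $d(x,y)\geq M$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\epsilon$. As in \cite{O}, the space $X$ is \emph{hyperbolic} if it is geodesic and, for some $\delta\geq 0$, each side of every geodesic triangle lies within $\delta$ of the union of the other two.

An element $g\in G$ is \emph{loxodromic} if $k\mapsto g^kx$ embeds $\ZZ$ quasi-isometrically in $X$ for some $x\in X$. It is \emph{generalized loxodromic} if at least one acylindrical action of $G$ on a hyperbolic space makes it loxodromic. A \emph{universal acylindrical action} is one such action that does this for all generalized loxodromic elements at once. The action of a hyperbolic group on a locally finite Cayley graph is the basic example.

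Osin found an infinitely generated group with no universal acylindrical action. He asked whether there is a finitely generated one \cite[Question 6.11]{O}, and proposed Dunwoody's inaccessible group \cite{D} as a candidate. Abbott confirmed this.

\begin{theorem}[Abbott \cite{A}]\label{thm:main}
There is no universal acylindrical action of Dunwoody's inaccessible group $J$.
\end{theorem}

Other finitely generated examples, which are torsion-free, were later built by Abbott and Hume using small cancellation theory \cite{AH}.

The proof in \cite{A} considers products of two sign functions and two permutations. It derives conditions for a further permutation to commute with such a product, and meets them by an explicit choice of supports. It then invokes Osin's theorem that centralizers of loxodromic elements in an acylindrical action have cyclic subgroups of uniformly bounded index \cite[Corollary 6.9]{O}. That theorem rests in turn on the theory of the maximal virtually cyclic subgroup $E(g)$ containing a loxodromic element $g$ \cite{DGO}.

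We keep the strategy of Osin and Abbott, which is to find generalized loxodromic elements that commute with larger and larger finite subgroups, and we simplify both of its steps. The new observation is that the products $z_{n-1}z_{n+1}$ of Dunwoody's central involutions are such elements by their very definition. This removes the calculation. We also bound the finite subgroups directly, so that neither the centralizer theorem nor $E(g)$ is needed. The two lemmas we use are known, and each is proved below in a few lines. We assume only the basic facts that the factors of an amalgam embed in it and that its Bass--Serre graph is a tree \cite[Chapter I]{Se}.

\section{Dunwoody's inaccessible group}

We begin with the construction from \cite{D}, in the notation of \cite{A}. For $i\geq 1$, write $H_i$ for the group of permutations of $\ZZ$ that fix every integer outside $[-i,i]$. The union $H_\omega$ of these groups lies in the group $H$ generated by $(0\,1)$ and the shift $j\mapsto j+1$. Write $V_i$ for the group of functions $\ZZ\to\{\pm1\}$ that equal $1$ outside $[-i,i]$, and $z_i\in V_i$ for the function that equals $-1$ on all of $[-i,i]$. The group $H_i$ acts on $V_i$ by permuting coordinates, and it fixes $z_i$. Hence
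\[
K_i=\langle z_i\rangle\times H_i
\]
is a subgroup of both $V_i\rtimes H_i$ and $V_{i+1}\rtimes H_{i+1}$. Take disjoint copies $G_i$ of the groups $V_i\rtimes H_i$, and amalgamate each with the next along $K_i$. In the resulting group the subgroups $H_i\leq K_i$ still form an increasing chain with union $H_\omega$, and Dunwoody's group is
\[
J=\bigl(G_1*_{K_1}G_2*_{K_2}G_3*_{K_3}\cdots\bigr)*_{H_\omega}H.
\]
From now on, $z_i$ and $H_i$ refer to the element and the subgroup of $K_i\leq J$. Dunwoody shows that $J$ is finitely generated and inaccessible; our proof uses neither fact.

For each $n$, the group $H_\omega=\bigcup_{i>n}H_i$ lies in the part of the chain to the right of $K_n$. Cutting the chain at $K_n$ therefore gives
\begin{equation}\label{eq:split}
J=P_n*_{K_n}J_n,\qquad P_n=\langle G_1,\dots,G_n\rangle,\quad J_n=\langle H,G_{n+1},G_{n+2},\dots\rangle.
\end{equation}
These splittings supply generalized loxodromic elements, by the following standard lemma. The count in its proof is the one in \cite[Lemma 3.1]{BF}; see also \cite[Lemma 4.2]{MO}.

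\begin{lemma}\label{lem:tree}
Let $G=A*_CB$ with $C$ finite. If $a\in A\setminus C$ and $b\in B\setminus C$, then $ab$ is a generalized loxodromic element of $G$.
\end{lemma}

\begin{proof}
Let $G$ act on the Bass--Serre tree, in which the edge $gC$ joins the vertices $gA$ and $gB$. The path $A,\,aB,\,abA,\,abaB,\dots$ has edges $aC,\,abC,\,abaC,\dots$, so it never backtracks. Thus $d(A,(ab)^kA)=2|k|$, and $ab$ is loxodromic.

To check acylindricity, let $d(x,y)\geq 2\epsilon+3$, and pick an edge $e\subset[x,y]$ at distance more than $\epsilon$ from both ends. If $g$ moves $x$ and $y$ by at most $\epsilon$, then $e$ separates $gx$ from $gy$, so $g^{-1}e\subset[x,y]$. Moreover, $d(x,g^{-1}e)=d(gx,e)$ is within $\epsilon$ of $d(x,e)$. This leaves at most $2\epsilon+1$ choices for $g^{-1}e$, and so at most $(2\epsilon+1)|C|$ choices for $g$.
\end{proof}

The next lemma is the obstruction. It isolates an elementary step of \cite[Lemma 6.8]{O}, and its proof starts with the usual quasi-center argument (compare \cite[III.$\Gamma$.3]{BH}).

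\begin{lemma}\label{lem:bound}
For each acylindrical action of a group $G$ on a hyperbolic space $X$, there is a number $N$ such that every finite subgroup $F\leq G$ that centralizes a loxodromic element has order at most $N$.
\end{lemma}

\begin{proof}
Let $\delta$ be a hyperbolicity constant for $X$, and let $M,N$ be the acylindricity constants for $\epsilon=4\delta+2$. Fix an $F$-orbit $O\subset X$. The function $r(y)=\max_{p\in O}d(y,p)$ is $F$-invariant. Choose $x\in X$ with $r(x)\leq\inf r+1$.

Let $f\in F$, put $D=d(x,fx)$, and let $m$ be the midpoint of a geodesic $[x,fx]$. Choose $p\in O$ with $d(m,p)=r(m)$. By hyperbolicity, $m$ is within $\delta$ of a point $q\in[x',p]$, where $x'$ is $x$ or $fx$. Since $d(x',p)\leq r(x)$ and $d(x',q)\geq D/2-\delta$, we have
\[
r(x)-1\leq r(m)\leq\delta+d(q,p)\leq r(x)-D/2+2\delta .
\]
Hence $D\leq\epsilon$. That is, every element of $F$ moves $x$ by at most $\epsilon$.

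If $F$ centralizes $g$, then the same holds at every point $g^kx$. If $g$ is also loxodromic, then $d(x,g^kx)\geq M$ for some $k$, and so $|F|\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq2$, put
\[
g_n=z_{n-1}z_{n+1}.
\]
The only functions in $K_n$ are $1$ and $z_n$, so $z_{n-1}\in G_n\setminus K_n$ and $z_{n+1}\in G_{n+1}\setminus K_n$. By \eqref{eq:split} and Lemma~\ref{lem:tree}, each $g_n$ is generalized loxodromic. Since $z_i$ centralizes $H_i$ and the $H_i$ are nested, $g_n$ centralizes $H_{n-1}$, which has order $(2n-1)!$. By Lemma~\ref{lem:bound}, only finitely many of the $g_n$ are loxodromic in any one acylindrical action of $J$ on a hyperbolic space.
\end{proof}

Nothing about $H$ was used except that it contains $H_\omega$, so the theorem remains true with any other group containing $H_\omega$ in its place. The argument does depend on splittings over arbitrarily large finite subgroups, and it does not address the finitely presented case of Osin's question.

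\begin{thebibliography}{99}

\bibitem{A} C.~R. Abbott, \emph{Not all finitely generated groups have universal acylindrical actions}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4151--4155.

\bibitem{AH} C.~R. Abbott and D.~Hume, \emph{The geometry of generalized loxodromic elements}, Ann. Inst. Fourier \textbf{70} (2020), 1689--1713.

\bibitem{BF} M.~Bestvina and K.~Fujiwara, \emph{Handlebody subgroups in a mapping class group}, arXiv:1412.7847.

\bibitem{B} B.~H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. \textbf{171} (2008), 281--300.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{D} M.~J. Dunwoody, \emph{An inaccessible group}, in Geometric group theory, Vol.~1 (Sussex, 1991), London Math. Soc. Lecture Note Ser. \textbf{181}, Cambridge Univ. Press, 1993, 75--78.

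\bibitem{MO} A.~Minasyan and D.~Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.

\bibitem{O} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
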